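\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem*{question}{Question}

\title{Ordinary elliptic curves are maximal at most once,\\ with one exception}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Anema proved that an ordinary elliptic curve over $\F_q$ attains the Hasse upper
bound over only finitely many extensions $\F_{q^n}$. We show that it does so
over at most one, apart from a single isogeny class over $\F_2$. The proof
combines Anema's computations for $q<10^6$ with the bound $n\leq 197$, which we
obtain from an interpolation determinant. The result extends to all
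non-supersingular curves of positive genus and the Hasse--Weil--Serre bound. We
also show that $n\leq 7$ for sufficiently large $q$.
\end{abstract}

\section{Introduction}

An elliptic curve $E$ over $\F_q$ is called \emph{maximal} over $\F_{q^n}$ if
equality holds in Hasse's bound
\[
|E(\F_{q^n})|\leq q^n+1+\lfloor 2q^{n/2}\rfloor .
\]
We allow $n=1$ throughout. This paper answers:

\begin{question}
Over how many extensions of $\F_q$ can one elliptic curve be maximal?
\end{question}

Continuing work of Doetjes, Anema~\cite[Theorem~1]{anema} showed that the number
is zero or infinite for a supersingular curve, determined which case occurs, and
proved that the number is finite for an ordinary curve. In the ordinary case he
bounded $n$ by means of the estimate for linear forms in two logarithms
in~\cite{lmn}. His bound is $69510$ for $q=10^6$ and exceeds $8007$ for every
$q$. The more recent estimate of Yamada~\cite{yamada} would still leave a bound
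above $3000$. Anema also proved, ineffectively, that $n\leq 11$ for large $q$.

Our main result is:

\begin{theorem}\label{thm:main}
Let $E$ be an ordinary elliptic curve over $\F_q$ with trace
$a_1=q+1-|E(\F_q)|$.
\begin{enumerate}
\item If $(q,a_1)\neq(2,1)$, then $E$ is maximal over $\F_{q^n}$ for at most one
$n\geq 1$. Such an $n$ is odd and at most $197$.
\item If $(q,a_1)=(2,1)$, then $E$ is maximal over $\F_{q^n}$ exactly for $n=3$
and $n=13$.
\end{enumerate}
\end{theorem}

The second part is contained in Anema's computations. The count in the first
part is optimal, because infinitely many ordinary curves are maximal over the
cubic extension of their base field~\cite[Theorem~2]{anema}. We bound the degree
in Subsection~\ref{ssec:degree} and deduce the theorem in
Subsection~\ref{ssec:number}. The value $197$ matters: for $q\geq 10^6$ a gap
argument places a second degree at $199$ or beyond, and for $q<10^6$ we can use
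the computation in~\cite[Subsection~3.2]{anema}. No other machine computation is
needed.

The theorem has an analogue in every genus. Call a smooth projective
geometrically irreducible curve $C$ of genus $g$ over $\F_q$ maximal over
$\F_{q^n}$ if it attains the Hasse--Weil--Serre bound
$q^n+1+g\lfloor 2q^{n/2}\rfloor$. In Section~\ref{sec:genus} we prove:

\begin{theorem}\label{thm:genus}
Let $C$ be a curve of genus $g\geq 1$ over $\F_q$ that is not supersingular.
Then $C$ is maximal over $\F_{q^n}$ for at most one $n\geq 1$, unless $q=2$,
$g\in\{1,3\}$ and the characteristic polynomial of Frobenius is $(X^2-X+2)^g$.
In the excluded cases the degrees are $3$ and $13$.
\end{theorem}

Our last result, proved in Subsection~\ref{ssec:card}, lowers Anema's bound $11$
to $7$.

\begin{theorem}\label{thm:large}
Consider the triples $(q,a_1,n)$ for which an ordinary elliptic curve over
$\F_q$ with trace $a_1$ is maximal over $\F_{q^n}$. There are only finitely many
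such triples
\begin{enumerate}
\item with $n\geq 9$;
\item with $n\geq 5$ and a given field $\Q(\sqrt{a_1^2-4q})$;
\item with $n\geq 3$ and a given characteristic.
\end{enumerate}
\end{theorem}

Anema expects that $n\geq 7$ occurs only finitely often. Theorem~\ref{thm:large}
reduces this to the single degree $7$. We can settle that degree only under the
$abc$ conjecture, see Proposition~\ref{prop:abc}.

As in~\cite{anema} we work with \emph{pairs} of integers $q,a_1$ satisfying
$q\geq 2$ and $|a_1|\leq 2\sqrt q$. Write $a_1=2\sqrt q\cos\theta$ with
$0\leq\theta\leq\pi$, and put
\[
\beta=e^{i\theta},\qquad \alpha=\sqrt q\,\beta,\qquad
\gamma=\beta^2=\alpha/\bar\alpha,\qquad a_n=\alpha^n+\bar\alpha^n\in\Z .
\]
The pair is \emph{ordinary} if $\beta$ is not a root of unity, or equivalently if
$a_1^2/q\notin\Z$. In that case $\alpha$ is an imaginary quadratic integer. A
\emph{maximal degree} of the pair is an integer $n\geq 1$ with
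$-a_n=\lfloor 2q^{n/2}\rfloor$.

The isogeny classes of ordinary elliptic curves correspond to the pairs with $q$
a prime power and $\gcd(q,a_1)=1$, see~\cite[Theorem~4.1]{waterhouse}. These
pairs are ordinary. Since $|E(\F_{q^n})|=q^n+1-a_n$, the curve is maximal over
$\F_{q^n}$ precisely when $n$ is a maximal degree of its pair.

\section{Ordinary case}

We begin by expressing maximality in terms of $\theta$. Apart from the
coprimality assertion, the following lemma is contained
in~\cite[Sections~2 and~3]{anema}.

\begin{lemma}\label{lem:basic}
An integer $n\geq 1$ is a maximal degree of a pair if and only if
$|\beta^n+1|<q^{-n/4}$. If this holds and the pair is ordinary, then $n$ is odd,
$q$ is not a square, and $n\theta=m\pi+\eta$ with $m$ odd, $1\leq m\leq n$,
$\gcd(m,n)=1$ and
\[
|\eta|<2\arcsin\bigl(\tfrac12q^{-n/4}\bigr)\leq\tfrac{\pi}{3}q^{-n/4}.
\]
\end{lemma}

\begin{proof}
The equivalence follows from $a_n+2q^{n/2}=q^{n/2}|\beta^n+1|^2$. Let $n$ be a
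maximal degree of an ordinary pair. If $q^n$ were a square, then the left-hand
side would be an integer in $[0,1)$, giving $\beta^n=-1$. So $n$ is odd and $q$
is not a square.

Choose $m$ odd with $|\eta|\leq\pi$. Then $|\beta^n+1|=2\sin(|\eta|/2)$, which
gives the bound on $\eta$, and $0<\theta<\pi$ gives $1\leq m\leq n$. Suppose that
$d=\gcd(m,n)>1$. Then $d\geq 3$, and for $k=n/d$ we get
\[
0<\sqrt{4q^k-a_k^2}=2q^{k/2}|\sin(\eta/d)|<\tfrac{2\pi}{9}q^{k/2-n/4}<1 .
\]
This is impossible, as $4q^k-a_k^2$ is an integer.
\end{proof}

\subsection{Upper bound on the degree}\label{ssec:degree}

\begin{proposition}\label{prop:degree}
Every maximal degree of an ordinary pair with $q\geq 10^6$ is at most $197$.
\end{proposition}

We use Laurent's method of interpolation determinants~\cite{lmn,laurent}; see
also~\cite{lombardo} for a recent adaptation of it to a particular equation. The
type of determinant, the arithmetic lower bound and the expansion leading to the
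factor $(1+2\mu-\mu^2)/2$ below come from this method. To reach $197$ we make two
changes. First, we fix the columns and let the numbers of rows of each kind
adjust, instead of selecting a minor of an oversized matrix. Second, we estimate
the determinant with Mehler's formula instead of the Schwarz lemma.

Until the end of this subsection suppose that $n\geq 199$ is a maximal degree of
an ordinary pair with $q\geq 10^6$. Let $m,\eta$ be as in Lemma~\ref{lem:basic}
and define
\begin{gather*}
B=\tfrac n4\log q,\qquad x=\log\bigl(\tfrac43\sqrt n\bigr),\qquad
S=\lceil 2.76\sqrt n\rceil,\\
R=\Bigl\lceil\frac{B}{0.58\,xS}\Bigr\rceil,\qquad N=RS,\qquad
\mu=\frac{B}{xN}.
\end{gather*}
These parameters satisfy
\begin{equation}\label{eq:par}
39\leq S\leq n/5,\qquad R\geq 11,\qquad N\geq 429,\qquad 0.527<\mu\leq 0.58 .
\end{equation}
Indeed, $S=39$ for $n=199$, and $2.76\sqrt n+1<n/5$ for $n\geq 201$. Moreover
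$B/(xS)\geq 3.453\,n/(x(2.76\sqrt n+1))$, and the right-hand side increases with
$n$ and exceeds $5.86$ at $n=199$. Hence $R\geq 11$ and
$0.58\geq\mu>0.58(1-1/R)>0.527$.

Consider the lattice $\mathcal L=\{(\lambda,s)\in\Z^2:\lambda\equiv 2ms\bmod n\}$
and its subset
\[
\Sigma=\{(\lambda,s)\in\mathcal L:-Rn/2<\lambda\leq Rn/2,\ 0\leq s<S\}.
\]
Each of the $S$ values of $s$ occurs $R$ times, so $|\Sigma|=N$. We regard
$\lambda$ and $s$ as functions on $\mathcal L$. Since $\gcd(2m,n)=1$, the
function $\lambda$ is injective on the strip $0\leq s<n$. Define a character of
$\mathcal L$ by
\begin{equation}\label{eq:chi}
\chi(\lambda,s)=(-1)^\lambda\gamma^s
=\exp\Bigl(\frac{i\pi\lambda}{n}+\frac{2i\eta s}{n}\Bigr).
\end{equation}
For the second equality write $\lambda=2ms+rn$ and note that
$\lambda\equiv r\bmod 2$.

Put $r_0=r_3=0.185$ and $r_1=r_2=0.315$.

\begin{lemma}\label{lem:zero}
There are integers $K_0,K_1,K_2,K_3$ with sum $N$ and $|K_l/N-r_l|\leq 0.037$
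such that
\[
\Delta=\det\Bigl(\frac{\lambda(P)^k}{k!}\chi(P)^l\Bigr)\neq 0 .
\]
Here the rows are indexed by $(k,l)$ with $0\leq l\leq 3$ and $0\leq k<K_l$, and
the columns by $P\in\Sigma$.
\end{lemma}

\begin{proof}
For $k\geq 0$ and $0\leq l\leq 3$ give the monomial $\lambda^k\chi^l$ the weight
$k-r_lN$. Order the monomials by weight, breaking ties by $l$. Keep a monomial if
its restriction to $\Sigma$ is not a linear combination of earlier ones.
Multiplication by $\lambda$ respects the order, so the monomials kept are those
with $k<K_l$, for certain $K_l$. They form a basis of the functions on $\Sigma$,
because the powers of $\lambda$ already span that space. Thus $\sum K_l=N$ and
$\Delta\neq0$. Let $d_-\leq 0$ and $d_+\geq 0$ be the least and the greatest of
the numbers $K_l-r_lN$.

Choose $0<b<n$ with $b\equiv 2m\bmod n$ and put
\[
T=\{(0,0),\ (b,1),\ (b-n,1),\ (2b-n,2)\}\subset\mathcal L .
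\]
The values of $\chi$ on $T$ are $1,\gamma,-\gamma,-\gamma^2$ in some order. They
are distinct, so the matrix $(\chi(Q)^l)_{Q\in T,\,0\leq l\leq 3}$ is invertible.
Since $T\subset[b-n,b]\times[0,2]$, we have
\[
|\{P\in\Sigma:P+T\subset\Sigma\}|\geq(R-1)(S-2),\qquad
|\Sigma+T|\leq(R+1)(S+2),
\]
and $\lambda$ is injective on $\Sigma+T$.

We first bound $d_-$, by the usual zero estimate. Some monomial of weight $d_-$
was not kept. Hence there are polynomials $p_l$, not all zero, such that
$\deg p_l\leq r_lN+d_-$ and $\sum_l p_l(\lambda)\chi^l$ vanishes on $\Sigma$. Let
$I=\{l:p_l\neq0\}$, and choose $T'\subset T$ such that
$(\chi(Q)^l)_{Q\in T',\,l\in I}$ is square and invertible. The polynomial
\[
\det\bigl(\chi(Q)^lp_l(z+\lambda(Q))\bigr)_{Q\in T',\,l\in I}
\]
is non-zero of degree $\sum_{l\in I}\deg p_l$. If $P+T\subset\Sigma$, then it
vanishes at $z=\lambda(P)$, since the matrix then annihilates
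$(\chi(P)^l)_{l\in I}$. Therefore
\[
(R-1)(S-2)\leq\sum_{l\in I}(r_lN+d_-).
\]
The left-hand side exceeds $0.86N$, whereas the right-hand side is at most
$0.815N$ if $|I|<4$. So $|I|=4$ and $4d_-\geq-(2R+S-2)$.

We bound $d_+$ by a dual argument. Some monomial of weight $d_+-1$ was kept, so
the monomials of smaller weight do not span all functions on $\Sigma$. Choose a
non-zero function $c:\mathcal L\to\C$ supported on $\Sigma$ with
$\sum_Pc(P)\lambda(P)^k\chi(P)^l=0$ whenever $k<r_lN+d_+-1$. Then
\[
f_l(z)=\sum_{P\in\Sigma}\frac{c(P)\chi(P)^l}{z-\lambda(P)}
\]
is non-zero and vanishes at infinity to order at least $r_lN+d_+$. Consider the
$4\times4$ matrix, indexed by $Q\in T$ and $0\leq l\leq3$, with entries
\[
\chi(Q)^lf_l(z-\lambda(Q))=\sum_{P\in\Sigma+T}\frac{c(P-Q)\chi(P)^l}{z-\lambda(P)} .
\]
The leading terms at infinity on the left show that its determinant is non-zero
and vanishes there to order at least $N+4d_+$. The right-hand side shows that
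each residue matrix has rank at most one. So the determinant has only simple
poles, at most $|\Sigma+T|$ in number. Hence $N+4d_+\leq(R+1)(S+2)$.

Altogether $|K_l/N-r_l|\leq(2R+S+2)/(4RS)\leq 63/1716<0.037$.
\end{proof}

Fix such integers $K_l$, and write $w_l=K_l/N$ and $\omega=w_0+w_3$.

\begin{lemma}\label{lem:lower}
We have $\dfrac{2}{N^2}\log|\Delta|\geq-(0.264+0.48\,\omega)\mu x$.
\end{lemma}

\begin{proof}
Row operations replace $\lambda^k/k!$ by the integer $\binom{\lambda}{k}$ without
changing $\Delta$. Expanding the determinant then expresses $\Delta$ as an
integer combination of powers of $\gamma$. Each exponent has the form
\[
\sum_{P\in\Sigma}l(P)s(P)=\sum_{j=1}^3\ \sum_{l(P)\geq j}s(P),
\]
where $P\mapsto l(P)$ takes the value $l$ exactly $K_l$ times.

The largest and the smallest sum of $s$ over a subset of $\Sigma$ of size $M$
differ by at most $M(N-M)/R$. Indeed, equality holds when $R$ divides $M$, the
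difference is linear between consecutive multiples of $R$, and $M(N-M)$ is
concave. So the exponents lie in an interval of length $HN^2/R$, where
\[
H=w_0(1-w_0)+\tfrac14+w_3(1-w_3)\leq 0.33+0.6\,\omega .
\]
Here we used $w(1-w)\leq0.04+0.6w$. Thus $|\Delta|=|F(\gamma)|$ for some
$F\in\Z[X]$ of degree $d\leq HN^2/R$. The number $\bar\alpha^dF(\gamma)$ is a
non-zero integer of an imaginary quadratic field, so $|\Delta|\geq q^{-d/2}$.
Finally $(\log q)/R=4\mu xS/n\leq 0.8\,\mu x$ by~\eqref{eq:par}.
\end{proof}

The upper bound rests on the following estimate.

\begin{lemma}\label{lem:binet}
Let $U_1,\dots,U_N$ and $V_1,\dots,V_N$ be square-summable complex sequences
indexed by $(j,t)\in\Z_{\geq0}^2$, and put $\sigma=(1+2\mu-\mu^2)/2$. Then
\[
\Bigl|\det\Bigl(\sum_{j,t}U_a(j,t)\,e^{-xj-Bt}\,V_b(j,t)\Bigr)_{a,b}\Bigr|
\leq e^{-\sigma xN^2/2+xN/2}\prod_{a=1}^N\|U_a\|\,\|V_a\| .
\]
\end{lemma}

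\begin{proof}
By truncation we may assume that the sequences have finite support. The
Cauchy--Binet formula and the inequalities of Cauchy--Schwarz and Hadamard bound
the determinant by the product of the norms times
$\max_J\exp(-\sum_{(j,t)\in J}(xj+Bt))$, where $J$ runs through the sets of $N$
indices. If $J$ has $\nu_t$ elements with second coordinate $t$, then
\[
\sum_{(j,t)\in J}(xj+Bt)\geq
x\sum_t\bigl(\tfrac12\nu_t^2+\mu Nt\nu_t\bigr)-\tfrac12xN .
\]
Let $c_0=(1+\mu)N/2$, $c_1=(1-\mu)N/2$ and $c_t=0$ for $t\geq2$. As
$\mu\geq1/3$, we have $c_t+\mu Nt\geq c_0$ for all $t$. Using
$\nu_t^2/2\geq c_t\nu_t-c_t^2/2$, we find that the sum over $t$ is at least
$c_0N-(c_0^2+c_1^2)/2=\sigma N^2/2$.
\end{proof}

Define $g_n(w)=w^2\bigl(\log(n/5)+\frac34-\frac12\log w\bigr)$ and
\[
C_n=\sum_{l=0}^3g_n(w_l)+\frac{\pi^2}{50}\Bigl(\frac14+2\omega\Bigr)+0.333 .
\]

\begin{lemma}\label{lem:upper}
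We have $\dfrac{2}{N^2}\log|\Delta|\leq-\sigma x+C_n$.
\end{lemma}

\begin{proof}
Let $h_0,h_1,\dots$ be the Hermite polynomials, orthonormal for the standard
Gaussian measure. Mehler's formula~\cite[18.18.28]{dlmf} states that for complex
$u,y,z$ with $|z|<1$
\begin{equation}\label{eq:mehler}
\sum_{j\geq0}z^jh_j(u)h_j(y)=\frac1{\sqrt{1-z^2}}
\exp\Bigl(\frac{2zuy-z^2(u^2+y^2)}{2(1-z^2)}\Bigr).
\end{equation}
We use it to factor the matrix and to compute the norms of the factors. Put
\[
\Omega=\frac{n\sqrt N}{5},\qquad\rho=\sqrt{\tfrac32}\,\Omega,\qquad
\kappa=e^{-1/N},\qquad\xi=\frac{\kappa e^{-x}}{\sqrt2}.
\]
To the index $l$ attach $l'=l-\frac32$ and $u_l=\pi\rho\,l'/n$. To a column
$P=(\lambda,s)$ attach
\[
y_P=\frac{(1+\xi^2)\lambda}{\xi\rho},\qquad
\varepsilon_P=\frac{6\eta e^B}{n}\Bigl(s-\frac{S-1}2\Bigr).
\]
Lemma~\ref{lem:basic} and $S\leq n/5$ give $\varepsilon_P^2\leq(\pi/5)^2<0.4$.

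\emph{Step 1: the row vectors.} By~\eqref{eq:mehler} with $z=\frac12$,
\[
b_l(v)=e^{-u_lv/3+v^2/6}\bigl(2^{-j/2}h_j(u_l+v)\bigr)_{j\geq0}
\]
is an entire function of $v$ with values in $\ell^2$, and
\[
\langle b_l(v),b_l(v')\rangle=
\tfrac2{\sqrt3}\exp\bigl(\tfrac13u_l^2+\tfrac23v\overline{v'}\bigr).
\]
Write $b_l(v)=\sum_kb_{k,l}v^k$. Comparing coefficients gives
\[
\|b_{k,l}\|^2=\tfrac2{\sqrt3}\,e^{u_l^2/3}\,\frac{(2/3)^k}{k!}.
\]

\emph{Step 2: the factorization.} By~\eqref{eq:chi}, after multiplying rows and
columns by numbers of modulus one, the entry of $\Delta$ in row $(k,l)$ and
column $P$ is $\rho^k$ times the coefficient of $v^k$ in
\begin{equation}\label{eq:gen}
e^{i(u_l+v)\lambda/\rho}\exp\bigl(\tfrac13il'\varepsilon_Pe^{-B}\bigr).
\end{equation}
Formula~\eqref{eq:mehler} with $z=i\xi$ reads
\[
e^{iu\lambda/\rho}=\sqrt{1+\xi^2}\,G(u)G(y_P)\sum_j(i\xi)^jh_j(u)h_j(y_P),
\qquad G(u)=\exp\Bigl(\frac{-\xi^2u^2}{2(1+\xi^2)}\Bigr).
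\]
So the first factor of~\eqref{eq:gen} equals
\[
\psi_l(v)\sqrt{1+\xi^2}\,G(u_l)G(y_P)
\sum_kv^k\sum_ji^jb_{k,l}(j)\,e^{-xj}\kappa^jh_j(y_P),
\]
where $\psi_l$ is a power series with constant term $1$ that does not depend on
$P$. Omitting $\psi_l$ amounts to a unitriangular operation on the rows with
second index $l$. Omitting $G(u_l)$ and $G(y_P)$, which lie in $(0,1]$, does not
decrease the modulus of the determinant. Expanding the second factor
of~\eqref{eq:gen} as well, we obtain
\[
|\Delta|\leq(1+\xi^2)^{N/2}\Bigl(\prod_{k,l}\rho^k\Bigr)
\Bigl|\det\Bigl(\sum_{j,t}U_{k,l}(j,t)\,e^{-xj-Bt}\,V_P(j,t)\Bigr)\Bigr|
\]
with
\[
U_{k,l}(j,t)=i^{j+t}b_{k,l}(j)\frac{(l'/3)^t}{\sqrt{t!}},\qquad
V_P(j,t)=\kappa^jh_j(y_P)\frac{\varepsilon_P^t}{\sqrt{t!}} .
\]
We have $\|U_{k,l}\|^2\leq e^{0.25}\|b_{k,l}\|^2$. By~\eqref{eq:mehler} with
$z=\kappa^2$,
\[
\|V_P\|^2\leq e^{0.4}(1-\kappa^4)^{-1/2}e^{y_P^2/2}
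\leq e^{0.4}(1+N/4)^{1/2}e^{y_P^2/2}.
\]
The constant factors satisfy
\[
(1+\xi^2)\tfrac2{\sqrt3}e^{0.65}(1+N/4)^{1/2}\leq2\sqrt N\leq\Omega e^{-x}.
\]
Therefore Lemma~\ref{lem:binet} yields
\begin{equation}\label{eq:sum}
\begin{split}
\log|\Delta|\leq{}&-\frac{\sigma xN^2}2
+\Bigl(\frac N2\log\Omega+\sum_{k,l}\log\frac{\Omega^k}{\sqrt{k!}}\Bigr)\\
&+\frac16\sum_lK_lu_l^2+\frac14\sum_Py_P^2 .
\end{split}
\end{equation}

\emph{Step 3: the three sums.} The function
$\phi(t)=\frac12t^2\log t-\frac34t^2$ has the concave second derivative $\log t$,
so $\phi(k+1)-2\phi(k)+\phi(k-1)\leq\log k$ for $k\geq1$. As $\phi(0)=0$ and
$\phi(1)<0$, summing twice gives $\sum_{k<K}\log k!\geq\phi(K)$. Hence the
bracket in~\eqref{eq:sum} is at most
\[
\frac12\sum_l\bigl(K_l^2\log\Omega-\phi(K_l)\bigr)=\frac{N^2}2\sum_lg_n(w_l).
\]
Next, $u_l^2=3\pi^2N(l')^2/50$ and $\sum_lw_l(l')^2=\frac14+2\omega$, so
\[
\frac16\sum_lK_lu_l^2=\frac{N^2}2\cdot\frac{\pi^2}{50}\Bigl(\frac14+2\omega\Bigr).
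\]
For fixed $s$ the values of $\lambda/n$ on $\Sigma$ form a progression of length
$R$ and difference $1$ with mean in $[-\frac12,\frac12]$. Thus
$\sum_P\lambda(P)^2\leq Nn^2(R^2+2)/12$. Since $\xi^2\rho^2=27\kappa^2nN/1600$,
\[
\frac14\sum_Py_P^2\leq\frac{N^2}2\cdot\frac{200\,n}{81\,S^2}\cdot
(1+\xi^2)^2\cdot\kappa^{-2}\cdot\Bigl(1+\frac2{R^2}\Bigr).
\]
By $S\geq2.76\sqrt n$, $\xi^2\leq 9/(32n)$ and~\eqref{eq:par}, the last four
factors are at most $0.3242$, $1.003$, $1.005$ and $1.017$. Their product is less
than $0.333$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Maximal degrees are odd, so it suffices to refute the assumption $n\geq199$.
Lemmas~\ref{lem:lower} and~\ref{lem:upper} give $Ax\leq C_n$, where
\[
A=\tfrac12+(0.736-0.48\,\omega)\mu-\tfrac12\mu^2 .
\]
We show that $Ax-C_n>0$ whenever $n\geq199$, $0.527\leq\mu\leq0.58$,
$|w_l-r_l|\leq0.037$ and $\sum w_l=1$.

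The function $Ax-C_n$ is concave in $\mu$. It is also concave in $(w_l)$, because
$g_n''(w)=2\log(n/5)-\log w>0$. So we may assume that $\mu\in\{0.527,0.58\}$ and
that $(w_l)$ is a vertex of the polytope. At a vertex two of the differences
$w_l-r_l$ equal $0.037$ and two equal $-0.037$. Up to symmetry this leaves the
three cases of Table~\ref{tab:vertices}, whose last column follows from
\begin{align*}
g_{199}(0.148)&<0.1181,& g_{199}(0.222)&<0.2557,\\
g_{199}(0.278)&<0.3922,& g_{199}(0.352)&<0.6141 .
\end{align*}
For $n=199$ we have $x>2.9343$, so the table shows that $Ax>C_{199}$. In each
case $Ax-C_n$ is an affine function of $\log n$ with slope $A/2-\sum w_l^2>0$.
Hence it remains positive for all $n\geq199$.
\end{proof}

\begin{table}[ht]
\centering
\caption{Bounds at the vertices, valid for $\mu=0.527$ and $\mu=0.58$.}
\label{tab:vertices}
\smallskip
\begin{tabular}{cc|cccc}
$w_0,w_3$ & $w_1,w_2$ & $\sum w_l^2<$ & $A>$ & $2.9343A>$ & $C_{199}<$\\
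\hline
$0.222,\ 0.222$ & $0.278,\ 0.278$ & $0.254$ & $0.6350$ & $1.863$ & $1.854$\\
$0.148,\ 0.222$ & $0.278,\ 0.352$ & $0.273$ & $0.6554$ & $1.923$ & $1.909$\\
$0.148,\ 0.148$ & $0.352,\ 0.352$ & $0.292$ & $0.6741$ & $1.978$ & $1.964$
\end{tabular}
\end{table}

\subsection{The number of extensions}\label{ssec:number}

For small fields we quote the outcome of Anema's
computation~\cite[Subsection~3.2]{anema}.

\begin{proposition}[Anema]\label{prop:anema}
Let $q,a_1$ be a pair with $q<10^6$ a prime power and $\gcd(q,a_1)=1$. If $n$ is
a maximal degree, then $n\in\{1,3,5\}$, or $(q,a_1,n)$ is $(2,1,13)$ or
$(5,1,7)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:basic} and Propositions~\ref{prop:degree}
and~\ref{prop:anema}, every maximal degree is odd and at most $197$. Suppose that
$n<n'$ are maximal degrees, and write $n\theta=m\pi+\eta$ and
$n'\theta=m'\pi+\eta'$ as in Lemma~\ref{lem:basic}. The fractions $m/n$ and
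$m'/n'$ are reduced, hence distinct, and all four integers are odd. So $mn'-m'n$
is even and non-zero, and
\begin{equation}\label{eq:gap}
2\pi\leq|mn'-m'n|\,\pi\leq n'|\eta|+n|\eta'| .
\end{equation}

Let $q\geq10^6$. Then $|\eta|<2\arcsin(\frac12 10^{-3/2})<0.03163$, and
$|\eta'|<0.00004$ because $n'\geq3$. The right-hand side of~\eqref{eq:gap} is
therefore less than $197\cdot0.03167<6.24$, a contradiction.

Let $q<10^6$. From~\eqref{eq:gap} we get $6<n'2^{-n/4}+n2^{-n'/4}$, which fails
for $(n,n')=(1,3),(1,5),(3,5)$. By Proposition~\ref{prop:anema} only two pairs
remain. For $(q,a_1)=(5,1)$ we have $(a_1,a_3,a_5)=(1,-14,101)$, so none of
$1,3,5$ is a maximal degree. For $(q,a_1)=(2,1)$ we have
$(a_1,a_3,a_5,a_{13})=(1,-5,11,-181)$, so the maximal degrees are $3$ and $13$.
\end{proof}

\subsection{Upper bound on the cardinality}\label{ssec:card}

Anema's bound $11$ comes from approximating $\cos(m\pi/n)$ by the quadratic
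number $a_1/(2\sqrt q)$. Rational approximations give more. Let $\tau$ be a real
algebraic number and $\epsilon>0$. By Roth's theorem~\cite{roth} only finitely
many integers $a$ and $b\geq1$ satisfy $0<|\tau-a/b|<b^{-2-\epsilon}$. By
Ridout's theorem~\cite{ridout} the same holds with exponent $-1-\epsilon$ if $b$
is restricted to the powers of a fixed prime.

\begin{proof}[Proof of Theorem~\ref{thm:large}]
Since $m\leq n\leq197$, it suffices to bound $q$ for fixed $m$ and $n\geq3$. Put
$\theta_0=m\pi/n$. Lemma~\ref{lem:basic} gives $0<\theta_0<\pi$ and
$|\theta-\theta_0|<q^{-n/4}$. None of the differences below is zero, because
$\theta/\pi$ is irrational.

If $n\geq9$, then
\[
\Bigl|\frac{a_1^2}q-4\cos^2\theta_0\Bigr|\leq4|\theta-\theta_0|<4q^{-9/4},
\]
and Roth's theorem bounds $q$.

Suppose that $n\geq5$ and that $\Q(\alpha)$ has the fixed discriminant $-D$.
Write $\alpha=(a_1+b\sqrt{-D})/2$ with $b$ a positive integer. For large $q$ we
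have $b=2\sqrt{q/D}\,\sin\theta\asymp\sqrt q$ and
\[
\Bigl|\frac{a_1}b-\sqrt D\cot\theta_0\Bigr|
=\sqrt D\,|\cot\theta-\cot\theta_0|\ll b^{-5/2}.
\]
Roth's theorem bounds $b$, and hence $q$.

Finally suppose that the characteristic $p$ is fixed. Then $q=p^{2k+1}$ by
Lemma~\ref{lem:basic}, and $|a_1/p^k-2\sqrt p\cos\theta_0|\ll(p^k)^{-3/2}$.
Ridout's theorem bounds $k$.
\end{proof}

For $n=7$ the exponent $7/4$ is below the range of Roth's theorem. In this case
we have only a conditional result.

\begin{proposition}\label{prop:abc}
The $abc$ conjecture implies that only finitely many of the triples in
Theorem~\ref{thm:large} have $n=7$.
\end{proposition}

\begin{proof}
Put $D=4q-a_1^2$ and $U=(\alpha^7-\bar\alpha^7)/(\alpha-\bar\alpha)$, a non-zero
integer. Then $a_7^2+DU^2=4q^7$. The greatest common divisor of these terms
divides $4$, because $a_7\equiv a_1^7\bmod q$. Maximality gives
$DU^2=(2q^{7/2}+a_7)(2q^{7/2}-a_7)<4q^{7/2}$. So the product of the primes
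dividing the three terms is at most
\[
2q\cdot|a_7|\cdot\sqrt D\cdot\sqrt{DU^2}\leq16q^{27/4}.
\]
The $abc$ conjecture yields $q^7\ll_\epsilon q^{27/4+\epsilon}$, which bounds $q$.
\end{proof}

\section{Curves of higher genus}\label{sec:genus}

By Serre~\cite{serre}, a curve over $\F_q$ is maximal over $\F_{q^n}$ if and only
if $\varpi^n+\bar\varpi^n=-\lfloor2q^{n/2}\rfloor$ for every eigenvalue $\varpi$
of Frobenius. The curve is supersingular if and only if every $\varpi/\sqrt q$ is
a root of unity.

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
Suppose that $C$ is maximal in degrees $n<n'$, and put $d=\gcd(n,n')$. The $n$-th
powers of the eigenvalues agree up to complex conjugation. Since $C$ is not
supersingular, it follows that no $\varpi/\sqrt q$ is a root of unity. In
particular no positive power of an eigenvalue is real.

Fix an eigenvalue $\varpi$. The fields $\Q(\varpi^n)$ and $\Q(\varpi^{n'})$ are
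imaginary quadratic and contain the non-real number $\varpi^{nn'}$. So they
coincide, and they contain $\varpi^d$. Thus $t=\varpi^d+\bar\varpi^d$ is an
integer, and $q^d,t$ is an ordinary pair with maximal degrees $n/d$ and $n'/d$.

Let $p$ be the characteristic and write $t=p^jt_0$ with $p\nmid t_0$. As
$t^2/q^d\notin\Z$, the number $q_0=q^d/p^{2j}$ is a power of $p$ greater than
$1$. The pair $q_0,t_0$ has the same $\beta$ as the pair $q^d,t$, and
$q_0\leq q^d$. By Lemma~\ref{lem:basic} it also has maximal degrees $n/d$ and
$n'/d$. It belongs to an ordinary elliptic curve, so Theorem~\ref{thm:main} gives
$(q_0,t_0)=(2,1)$ and $(n/d,n'/d)=(3,13)$. Applying Lemma~\ref{lem:basic} to the
pair $q^d,t$ in degree $3$, we get
\[
2^{-3(2j+1)/2}>|\beta^3+1|^2=2-5\cdot2^{-3/2}>0.23 .
\]
This forces $j=0$. Hence $q=2$, $d=1$, $t=1$ and $(n,n')=(3,13)$.

Since $\varpi$ was arbitrary, the characteristic polynomial is $(X^2-X+2)^g$. Now
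$|C(\F_2)|=3-g$ shows that $g\leq3$. If $g=2$, then $|C(\F_4)|=11$, which is
impossible for a double cover of the projective line. Conversely, every curve
over $\F_2$ with this characteristic polynomial is maximal in degrees $3$ and
$13$, by Serre's criterion and Theorem~\ref{thm:main}.
\end{proof}

The exception in genus $3$ does occur: it is realized by a model of the Klein
quartic over $\F_2$, see~\cite[Section~3]{elkies}.

\end{document}
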